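\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\sloppy
\title{Conservation laws for even order systems in supercritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
De Longueville and Gastel found a conservation law for systems of order $2m$ with an antisymmetric potential in dimension $2m$. We obtain such a law in every dimension $d\ge2m$ when the coefficients are small in scale invariant Morrey spaces. Under the same assumption, every weak solution in $W^{m,2}$ is H\"older continuous. No Morrey condition is imposed on the solution, and no Coulomb gauge is used.
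\end{abstract}

\section{Introduction}

In 2007, Rivi\`ere \cite{Ri1} traced the regularity of harmonic maps of surfaces back to a property of the linear system
\begin{equation}\label{riv}
 -\Delta u=\Omega\cdot\nabla u .
\end{equation}
If $\Omega$ is skew-symmetric and small in $L^2$ on a disc, then there is a matrix field $A$, bounded together with its inverse, for which $\nabla A-A\Omega$ is divergence free. Multiplication by $A$ turns (\ref{riv}) into a conservation law, and solutions are continuous. Lamm and Rivi\`ere \cite{LR} did the same for fourth order systems in four dimensions. De Longueville and Gastel \cite{LG} then treated
\begin{equation}\label{lg}
 \Delta^mu=\sum_{k=0}^{m-1}\Delta^k(V_k\cdot\nabla u)+\sum_{k=0}^{m-2}\Delta^k\dv(w_k\nabla u)
\end{equation}
in dimension $2m$. Their hypotheses are $V_k\in W^{2k+1-m,2}$, $w_k\in W^{2k+2-m,2}$ and $V_0=\nabla\eta+F$, with $\eta\in W^{2-m,2}$ skew-symmetric and $F$ in the Sobolev-Lorentz space $W^{2-m,\frac{2m}{m+1},1}$. This critical dimension is by now well understood. H\"orter and Lamm \cite{HL} gave another construction of the conservation law, and Guo and Xiang \cite{GX1} proved H\"older continuity. Guo, Xiang and Zheng developed an $L^p$ theory \cite{GXZ1} and obtained the conservation law on the whole ball \cite{GXZ2}.

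Much less is known in dimensions $d>2m$, where scaling leads to Morrey spaces. Rivi\`ere asked in \cite{Ri1} whether (\ref{riv}) has a conservation law if $r^{2-d}\int_{B_r(x)}|\Omega|^2$ is uniformly small. Rivi\`ere and Struwe \cite{RS} observed that Wente's $L^\infty$ estimate fails in that setting. They proved H\"older continuity without a conservation law, for solutions whose gradient also satisfies a Morrey condition; see also Sharp \cite{Sh}. Conservation laws have been found under stronger hypotheses, by Keller \cite{Ke} in Besov-Morrey spaces, and by Guo and Xiang \cite{GX2} and Bayer \cite{Ba} for $\Omega$ in the Lorentz space $L^{d,2}$.

For $m=2$ and $d>4$, Struwe \cite{St} and Guo, Wang and Xiang \cite{GWX} proved regularity when the coefficients are bounded pointwise in terms of the derivatives of $u$. Struwe asked about general linear systems, and \cite[Problem 1.2]{GX1} asks for a regularity theory for all orders $2m$ and all $d\ge2m$. The supercritical case is left open in \cite{GX1,GWX}, and we know of no later solution.

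This paper answers the question about conservation laws and the question about regularity, for all $m\ge1$ and $d\ge2m$. We consider
\begin{equation}\label{eq}
 \Delta^mu=\sum_{|\alpha|\le2m-2}\p^\alpha(W^i_\alpha\,\p_iu),\qquad W_0=\Omega+F,
\end{equation}
with $\Omega$ skew-symmetric, which includes (\ref{riv}) and (\ref{lg}). The coefficients are assumed to be small in Morrey versions of the spaces above. Theorem \ref{main} says that (\ref{eq}) is then equivalent to a conservation law, and that {\em every\/} weak solution in $W^{m,2}$ is H\"older continuous. For $m=1$, this removes the Morrey condition on $\nabla u$ from the theorem of Rivi\`ere and Struwe. The multiplier $A$ and its inverse belong to a space $X^p$ of functions which are $p$-integrable against all densities of $(d-2m)$-dimensional growth. For $d=2m$ we have $X^p=L^\infty$, and we recover the theorem of \cite{LG}. For $d>2m$, we show that $A$ and $A^{-1}$ cannot in general be bounded (Proposition \ref{sharp}). An application to polyharmonic maps is given in Theorem \ref{poly}.

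Previous constructions of $A$ start from Uhlenbeck's gauge theorem. We use antisymmetry in another way, which is easy to describe for (\ref{riv}) in the plane. A row $\vp$ of $A$ has to make $E:=\nabla\vp+\Omega\vp$ divergence free. Since $\vp\cdot\Omega\vp=0$, this implies
\[
 \tfrac12\Delta|\vp|^2=\dv(\vp\cdot E)=\nabla\vp\cdot E .
\]
The right-hand side is a div-curl product. So Wente's inequality bounds $\|\vp\|_{L^\infty}$, and linear theory gives existence. Lemma \ref{key} is a version of this estimate for all orders and dimensions. Regularity of $u$ follows from it by duality, and invertibility of $A$ by a stopping time argument.

Estimating the squared length of the rows is reminiscent of \cite{Ri2}, where the maximum principle is applied to such a quantity after a change of gauge. The stopping time argument is that of John and Nirenberg, with Hausdorff content in place of volume, compare \cite{CS}. Our other tools are inequalities of Adams, Hedberg and Fefferman-Phong.

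\section{Preliminaries}

Throughout, $m,n\ge1$ and $d\ge2m$. We write $B_r(x)$ for balls in $\R^d$, and $B_r:=B_r(0)$. Repeated coordinate indices are summed. Constants $C$ depend only on $d,m,n$, and on the exponents $p,\sigma$ or the target manifold where these occur.

\subsection{Facts about Morrey spaces}

For $0<s\le2m$, let
\[
 \|f\|_{M_s}:=\sup_{x\in\R^d,\,r>0}r^{s-\frac{ds}{2m}}\|f\|_{L^{2m/s}(B_r(x))},
\]
and let $M_0:=L^\infty$. Functions on a subset of $\R^d$ are extended by zero here. Replacing $L^{2m/s}$ by the Lorentz space $L^{2m/s,q}$ defines $M_{s,q}$. These norms are invariant under $f\mapsto r^sf(x+r\,\cdot)$, and
\[
 \|fg\|_{M_{s+t}}\le\|f\|_{M_s}\|g\|_{M_t},\qquad\big\||f|^{t/s}\big\|_{M_t}=\|f\|_{M_s}^{t/s}
\]
as long as no index exceeds $2m$. On bounded sets, $M_s\subset M_t$ for $s\le t$. We call a function $\nu$ a {\em test density\/} if $\|\nu\|_{M_{2m}}\le1$, that is, if $\int_{B_r(x)}|\nu|\le r^{d-2m}$ for all balls.

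For $k\ge0$, the space $\cW^k(B_1)$ consists of all $f$ with $D^jf\in M_m(B_1)$ for $0\le j\le k$. The space $\cW^{-k}(B_1)$ consists of all $\sum_{|\gamma|\le k}\p^\gamma f_\gamma$ with $f_\gamma\in M_m(B_1)$, normed by the infimum of $\sum\|f_\gamma\|_{M_m}$. Elements of both spaces have extensions to $\R^d$ with support in $B_2$ and controlled norm. One uses higher order reflection and a cutoff in the first case, and extends $f_\gamma$ by zero in the second. If $d=2m$, then $\cW^k=W^{k,2}$.

\medskip
{\bf (1) Riesz potentials.} Let $I_sf:=|\cdot|^{s-d}*|f|$. By Adams' theorem \cite{Ad1}, the maps
\begin{equation}\label{adams}
 I_s:M_t\to M_{t-s}\quad(0<s<t<2m),\qquad I_s:M_{2m}\to M_{2m-s,\infty}\quad(0<s<2m)
\end{equation}
are bounded. Together with Sobolev's formula $\delta_0=\sum_{|\gamma|=k}c_\gamma\p^\gamma(x^\gamma|x|^{-d})$, this gives the embeddings
\begin{equation}\label{emb}
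 \cW^k(B_1)\subset M_{m-k}(B_1),\qquad M_{m+k}(B_1)\subset\cW^{-k}(B_1)\qquad(0\le k\le m-1).
\end{equation}
For a test density $\nu$ and $0<s\le t<2m$, splitting the integral at distance $r$ gives $I_t\nu\le r^{t-s}I_s\nu+Cr^{t-2m}$. Optimizing in $r$ as in \cite{He}, we get
\begin{equation}\label{hed}
 I_t\nu\le C(I_s\nu)^{\frac{2m-t}{2m-s}}.
\end{equation}

{\bf (2) Multiplication theorems.} The Fefferman-Phong inequality states that
\[
 \|fI_kg\|_{L^2}\le C\|g\|_{L^2}\,\sup_{x,r}r^{k-d/q}\|f\|_{L^q(B_r(x))}\qquad\mbox{if }2<q\le d/k,
\]
see \cite{Fe} and \cite[Theorem 1]{SW}. For $1\le k\le m-1$ we can choose $2<q<2m/k$ and obtain
\begin{equation}\label{fp}
 \|fw\|_{L^2(B_1)}\le C\|f\|_{M_{k,\infty}}\|w\|_{W^{k,2}(B_1)}.
\end{equation}
As a consequence,
\begin{equation}\label{prod}
 \|fh\|_{M_{m-k+l}(B_1)}\le C\|f\|_{M_{l,\infty}}\|h\|_{\cW^k(B_1)}\qquad(1\le l\le k\le m-1).
\end{equation}
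Indeed, extend $h$. Since $D^jh\in M_{m-k+j}$ for $j\le k$, the functions $r^{m-k}h(x+r\,\cdot)$ with $r\le1$ are bounded in $W^{k,2}(B_1)$. Applying (\ref{fp}) to them proves the case $l=k$. The general case follows from $|fh|=(|f|^{k/l}|h|)^{l/k}|h|^{1-l/k}$.

\medskip
{\bf (3) A Kato type class.} For $m\le s\le2m-1$, define $\cK_s$ by the norm
\[
 \|f\|_{\cK_s}:=\|f\|_{M_s}+\sup_\nu\|fI_s\nu\|_{M_{2m}},
\]
with $\nu$ ranging over the test densities. Let $\cF(B_1)$ be the space of all
\[
 F=\sum_{|\gamma|\le m-1}\p^\gamma F_\gamma,\qquad F_\gamma\in\cK_{2m-1-|\gamma|}(B_1),
\]
with the infimum norm. By (\ref{adams}) and H\"older's inequality in Lorentz spaces, $M_{s,1}\subset\cK_s$. By (\ref{hed}), $\cK_s(B_1)\subset\cK_t(B_1)$ for $s\le t$. Hence $\cF$ contains all $\sum_{|\gamma|\le m-2}\p^\gamma F_\gamma$ with $F_\gamma\in M_{m+1,1}$. For $d=2m$, these form the space $W^{2-m,\frac{2m}{m+1},1}$ used in \cite{LG}.

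\medskip
{\bf (4) A substitute for $L^\infty$.} For a bounded set $G$ and $1\le p<\infty$, let
\[
 \|f\|_{X^p(G)}:=\sup_\nu\Big(\int_G|f|^p|\nu|\Big)^{1/p},
\]
again over all test densities. Then $L^\infty\subset X^p\subset L^p$, and $X^p=L^\infty$ if $d=2m$. (This is a dual form of the Choquet integral for $(d-2m)$-dimensional Hausdorff content, see \cite{Ad2}.) The role of $W^{m,2}\cap L^\infty$ will be taken by $Y:=W^{m,2}\cap X^2$, with
\[
 \|\vp\|_Y:=\|\nabla\vp\|_{W^{m-1,2}}+\|\vp\|_{X^2}.
\]
On $B_1$ we have
\begin{equation}\label{Y}
 \|fD^a\vp\|_{L^2}\le C\|f\|_{M_{m-a}}\|\vp\|_Y\qquad(0\le a\le m).
\end{equation}
This is immediate for $a\in\{0,m\}$, and is (\ref{fp}) otherwise. Moreover, if $0\le a\le m$, $0\le k\le m-1$ and $1\le s\le m-a+k$, then
\begin{equation}\label{tri}
 \int_{B_1}|c|\,|D^a\vp|\,|w|\le C\|c\|_{M_s}\|\vp\|_Y\|w\|_{W^{k,2}}.
\end{equation}
To see this, we may assume $s=m-a+k$. We split $|c|=|c|^{(m-a)/s}|c|^{k/s}$ and use (\ref{Y}) and (\ref{fp}).

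\subsection{Weak solutions}\label{weak}

We call the $\R^{n\times n}$-valued coefficients $W=(W^i_\alpha)$ in (\ref{eq}) {\em $\theta$-admissible\/} on $B_1$ if $W_0=\Omega+F$, every $\Omega^i$ is skew-symmetric, and
\[
 \sum_{1\le|\alpha|\le2m-2}\|W_\alpha\|_{\cW^{|\alpha|+1-m}(B_1)}+\|\Omega\|_{\cW^{1-m}(B_1)}+\|F\|_{\cF(B_1)}\le\theta.
\]
We extend such coefficients with support in $B_2$, keeping $\Omega$ skew-symmetric, and regard them as given on the torus $\T:=\R^d/10\Z^d$. Rescaling (\ref{eq}) from $B_r(x)$ to $B_1$ replaces $W_\alpha$ by $r^{2m-1-|\alpha|}W_\alpha(x+r\,\cdot)$. By (\ref{emb}) and the scale invariance of $M_s$ and $\cK_s$, the new coefficients are $C\theta$-admissible for all $x$ and all $r\le1$. The same holds for the mollifications of $W$, since all norms are translation invariant. We put $\|\vp\|_{Y(\T)}:=\sup_x\|\vp\|_{Y(B_1(x))}$.

For smooth $\R^n$-valued $\vp$, $v$ and $\omega_1,\dots,\omega_d$, define
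\begin{align*}
 E^i(\vp)&:=\p_i\Delta^{m-1}\vp+\sum_\alpha(-1)^{|\alpha|}(W^i_\alpha)^T\p^\alpha\vp,\\
 T(\vp,\omega)&:=\sum_\alpha(-1)^{|\alpha|}\int\p^\alpha\vp\cdot W^i_\alpha\omega_i,\\
 \cL(\vp,v)&:=(-1)^m\int D^m\vp\cdot D^mv-T(\vp,\nabla v)=-\int E^i(\vp)\cdot\p_iv.
\end{align*}
The integrals are distributional pairings, either on $\T$, or on $B_1$ with one argument compactly supported.

We integrate by parts in $T$. If $|\alpha|\ge m$, we move $|\alpha|-m$ derivatives off $\vp$. If $|\alpha|<m$, we represent the coefficient by derivatives of functions (skew-symmetric ones for $\Omega$), and move these derivatives to $\p^\alpha\vp$ and $\omega$. Then $T$ becomes a finite sum of terms
\begin{equation}\label{terms}
 \int\p^\beta\vp\cdot c\,\p^\gamma\omega_i,\qquad a:=|\beta|,\quad b:=|\gamma|,
\end{equation}
each of one of the following types, with $c$ of norm at most $C\theta$:
\begin{itemize}
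\item[(I)] $a=m$, $b\le m-2$ and $c\in\cW^{b+1}$;
\item[(II)] $a+b\le m-1$ and $c\in M_m$, where $c$ is skew-symmetric if $a=0$;
\item[(III)] $a+b\le m-1$ and $c\in\cK_{2m-1-a-b}$.
\end{itemize}
In all cases $c\in M_{2m-1-a-b}$. By (\ref{tri}), the terms (\ref{terms}) therefore define $T$ on $Y\times W^{m-1,2}$, and
\begin{equation}\label{T}
 |T(\vp,\omega)|\le C\theta\|\vp\|_Y\|\omega\|_{W^{m-1,2}}.
\end{equation}

\begin{lemma}\label{conv}
Let $\vp_k$ be bounded in $Y$ and converge to $\vp$ weakly in $W^{m,2}$. Let $T_k$ be either $T$, or the form belonging to the coefficients mollified at a scale tending to $0$. Then $\vp\in Y$, and $T_k(\vp_k,\omega)\to T(\vp,\omega)$ for every $\omega\in W^{m-1,2}$.
\end{lemma}

{\bf Proof.} Fatou's lemma gives $\vp\in Y$. By (\ref{T}), we may assume that $\omega$ is smooth. For types (I) and (II), $c_k\to c$ in $L^2$, which suffices. For type (III), $c_k\p^\beta\vp_k$ converges in measure. With $s=2m-1-a-b$, the function $|c_k|^{(m-a)/s}|D^a\vp_k|$ is bounded in $L^2$, and the remaining power of $|c_k|$ is bounded in $M_{m-1-b}$. So $c_k\p^\beta\vp_k$ is bounded in some $L^q$ with $q>1$, and hence converges in $L^1$.\qed

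In particular, the extension of $T$ does not depend on the representations chosen. A map $u\in W^{m,2}(B_1,\R^n)$ is a {\em weak solution\/} of (\ref{eq}) if $\cL(\vp,u)=0$ for all $\vp\in C_c^\infty(B_1,\R^n)$. By mollification and Lemma \ref{conv}, this then holds for all compactly supported $\vp\in Y$. Note that neither (\ref{T}) nor Lemma \ref{conv} uses skew-symmetry.

\section{Polyharmonic maps and their equations}\label{maps}

Let $N\subset\R^n$ be a smooth closed submanifold, and let $u\in W^{m,2}(B_1,N)$ satisfy
\begin{equation}\label{small}
 \|\nabla u\|_{\cW^{m-1}(B_1)}\le\varepsilon\le1.
\end{equation}
We show that the polyharmonic map equations have $C\varepsilon$-admissible coefficients. For $d=2m$ this was done in \cite[Section 3]{LG} using Sobolev-Lorentz embeddings, which we replace by (\ref{prod}).

Integrals of products of derivatives of $W^{m,2}\cap L^\infty$ functions, of total order at most $2m$ and with one factor compactly supported, are defined by integrating by parts until no factor has order above $m$. By the Gagliardo-Nirenberg inequality they are stable under mollification, so the usual rules of calculus apply. A {\em monomial\/} of order $k$ and length $\ell\ge1$ is an expression $Z(u)(D^{a_1}u,\dots,D^{a_\ell}u)$, where $Z$ is a smooth field of multilinear maps, $a_j\ge1$ and $\sum a_j=k$.

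\begin{lemma}\label{mono}
A monomial of order $k\le2m-1$ lies in $\cW^{m-k}(B_1)$. If $k=2m-1$ and $\ell\ge2$, it lies in $\cF(B_1)$. In both cases its norm is at most $C\varepsilon$, with $C$ depending also on $Z$.
\end{lemma}

{\bf Proof.} We have $D^ju\in\cW^{m-j}\subset M_j$ for $1\le j\le m$. So a monomial of order $s\le 2m-1$ with all $a_j\le m$ lies in $M_s$. This settles $k\le m$.

If $k>m$, at most one $a_j$ exceeds $m$. Leibniz' rule turns the monomial into a sum of terms $\p^\gamma f$, where $f$ is a monomial of order $s=k-|\gamma|\ge m$ and length at least $\ell$. The factors of $f$ have order at most $m$, and one has order $m$ if $\gamma\ne0$. Thus $f\in M_s\subset\cW^{m-s}$, which proves the first claim.

If $k=2m-1$ and $\ell\ge2$, then $f$ has a factor $D^au$ with $a\le s-m$. For a test density $\nu$, (\ref{adams}) and (\ref{prod}) give $|D^au|\,I_s\nu\in M_{a+2m-s}$. The product of the other factors is in $M_{s-a}$. Hence $f\in\cK_s$.\qed

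\subsection{Extrinsically polyharmonic maps}

Let $\Pi(x)$ be the orthogonal projection onto $T_{u(x)}N$. A critical point of $\int|D^mu|^2$ satisfies $\int D^mu\cdot D^m(\Pi\vp)=0$ for all $\vp\in C_c^\infty$. The reflection $R:=2\Pi-I$ is symmetric, with $R^2=I$ and $R\,\p_iu=\p_iu$. Therefore
\[
 \int\big[\p_i\Delta^{m-1}\vp+R\,\p_i\Delta^{m-1}(R\vp)\big]\cdot\p_iu=0.
\]
By Leibniz' rule, the bracket has the form $2E^i(\vp)$. Here $W_\alpha$ is a sum of monomials of order $2m-1-|\alpha|$, and $2(W_0^i)^T=R\,\p_i\Delta^{m-1}R$. Applying $\p_i\Delta^{m-1}$ to $R^2=I$ shows that the symmetric part of $W_0$ is a sum of monomials of length at least $2$. We take this part as $F$ and the skew-symmetric part as $\Omega$. By Lemma \ref{mono}, $W$ is $C\varepsilon$-admissible.

\subsection{Intrinsically polyharmonic maps}

The intrinsic energy uses covariant derivatives. Its integrand differs from $|D^mu|^2$ by monomials of order $2m$ and length at least $3$, with all $a_j\le m$, see \cite[Section 3.2]{LG}. The variation of these in direction $\Pi\vp$ consists of products of $D^a\vp$ with monomials of order $2m-a$. Their length is at least $2$, and at least $3$ if $a=0$.

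We integrate by parts until one factor is reduced to $\nabla u$. This decreases neither $a$ nor the length. The resulting contribution to $W_\alpha$ consists of monomials of order $2m-1-|\alpha|$, which have length at least $2$ if $\alpha=0$. By Lemma \ref{mono}, the coefficients are again $C\varepsilon$-admissible.

\subsection{Further equations}\label{further}

Struwe's fourth order system
\[
 \Delta^2u=\Delta(V\cdot\nabla u)+\dv(w\nabla u)+(\Delta\Omega'+G)\cdot\nabla u
\]
is admissible if $V,\Omega'\in\cW^1$, $w\in M_2$, $G\in\cK_3$, and $\Omega'$ is skew-symmetric. No relation between these coefficients and $u$ is needed.

If $d>2m$, then $|x|^{1-2m}\in M_{2m-1}$. By (\ref{emb}), the system
\begin{equation}\label{pure}
 \Delta^mu=\Omega^i\p_iu
\end{equation}
is therefore $Ct$-admissible whenever $\Omega$ is skew-symmetric and $|\Omega|\le t|x|^{1-2m}$. Our counterexamples will be of this form.

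\section{A conservation law}

Write each $\p^\alpha$ as $\p_{i_1}\cdots\p_{i_k}$ in some fixed order, and let
\[
 G^j_\alpha(A,f):=\sum_{l:\,i_l=j}(-1)^{l-1}(\p_{i_1}\cdots\p_{i_{l-1}}A)\,\p_{i_{l+1}}\cdots\p_{i_k}f,
\]
so that $\p_jG^j_\alpha(A,f)=A\,\p^\alpha f-(-1)^{|\alpha|}(\p^\alpha A)f$. Our main result extends \cite[Theorem 4.1]{LG} to all $d\ge2m$.

\begin{theorem}\label{main}
Let $m,n\ge1$, $d\ge2m$, $p\in[4,\infty)$ and $\sigma\in(0,1)$. There is $\theta_0=\theta_0(d,m,n,p,\sigma)>0$ such that the following holds whenever $W$ is $\theta$-admissible on $B_1\subset\R^d$ with $0<\theta\le\theta_0$.

(i) There are $A:B_1\to GL(n)$ with $A,A^{-1}\in W^{m,2}\cap X^p(B_1)$, and $B^{ij}=-B^{ji}\in W^{2-m,2}(B_1,\R^{n\times n})$, such that
\begin{equation}\label{aux}
 \p_i\Delta^{m-1}A+\sum_\alpha(-1)^{|\alpha|}(\p^\alpha A)W^i_\alpha=\p_jB^{ij}.
\end{equation}
They satisfy $\|A-I\|_{W^{m,2}}+\|B\|_{W^{2-m,2}}\le C\theta$ and
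\begin{equation}\label{Aest}
 \|A\|_{X^p}+\|A^{-1}\|_{X^p}\le C,\qquad\|AA^T-I\|_{X^1}+\sum_{k=1}^m\|A^{-1}D^kA\|_{M_k}\le C\theta.
\end{equation}

(ii) For $u\in W^{m,2}(B_1,\R^n)$, the weak form of (\ref{eq}) is equivalent to the conservation law $\p_jJ^j=0$ in the sense of distributions on $B_1$, where
\begin{align*}
 J^j:={}&\sum_{\ell=0}^{m-1}(\Delta^\ell A)\,\p_j\Delta^{m-1-\ell}u-\sum_{\ell=0}^{m-2}(\p_j\Delta^\ell A)\,\Delta^{m-1-\ell}u\\
 &-\sum_\alpha G^j_\alpha(A,W^i_\alpha\p_iu)-B^{ij}\p_iu.
\end{align*}

(iii) Every weak solution $u\in W^{m,2}(B_1,\R^n)$ of (\ref{eq}) belongs to $C^{0,\sigma}_{\rm loc}(B_1)$, and
\[
 \|u\|_{C^{0,\sigma}(B_{1/2})}+\sup_{x\in B_{1/2},\,r\le1/8}r^{m-\frac d2-\sigma}\|D^mu\|_{L^2(B_r(x))}\le C\|u\|_{W^{m-1,2}(B_1)}.
\]
\end{theorem}

We first deduce (ii) from (i). Then we reduce (iii) and (i) to Lemmas \ref{key}--\ref{inv}, whose proofs are independent of the theorem and close the section. From now on, $\theta$ is assumed to be sufficiently small.

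\medskip
{\bf Proof of Theorem \ref{main} (ii).} We begin with the meaning of $J$. Pair it with a test function and integrate by parts. The first two sums give products of derivatives of $A$ and $u$ of order at most $m$. The last term pairs $W^{2-m,2}$ with $W^{m-1,2}$. The term $G_\alpha$ gives integrals $\int(\p^\beta A)\,\psi W^i_\alpha\,\p_iu$ with $|\beta|<|\alpha|$ and $\psi\in C_c^\infty$. As $\psi W_\alpha\in\cW^{|\beta|+1-m}$, these are covered by (\ref{T}) and Lemma \ref{conv}. So $J$ is a distribution which depends continuously on $u\in W^{m,2}$.

For arbitrary smooth $A$, $B^{ij}=-B^{ji}$, $W$ and $u$, the sums telescope to
\begin{align*}
 \p_jJ^j={}&A\Big[\Delta^mu-\sum_\alpha\p^\alpha(W^i_\alpha\p_iu)\Big]\\
 &+\Big[\p_i\Delta^{m-1}A+\sum_\alpha(-1)^{|\alpha|}(\p^\alpha A)W^i_\alpha-\p_jB^{ij}\Big]\p_iu.
\end{align*}
Apply this to a smooth $u$ and to mollifications of our $A$, $B$, $W$. By Lemma \ref{conv} and (\ref{aux}), we obtain in the limit
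\begin{equation}\label{green}
 \langle\p_jJ^j,\psi\rangle=\cL(A^T\psi,u)\qquad\mbox{for all }\psi\in C_c^\infty(B_1,\R^n).
\end{equation}
By continuity, (\ref{green}) holds for all $u\in W^{m,2}$. Since $A^T\psi\in Y$, weak solutions satisfy the conservation law.

For the converse, let $g:=1+\sum_k|A^{-1}D^kA|^{1/k}\in M_1(B_1)$. Differentiating $A^{-1}A=I$, we find inductively that $|D^k(A^{-1})A|\le Cg^k$. Hence
\begin{equation}\label{ptw}
 |D^kA|\le C|A|g^k,\qquad|D^k(A^{-1})|\le C|A^{-1}|g^k\qquad(0\le k\le m).
\end{equation}
Given $\vp\in C_c^\infty(B_1,\R^n)$, put $\psi:=(A^{-1})^T\vp$. For small $z\in\R^d$ and $k\le m$, the $k$-th derivatives of $A^T\psi(\cdot-z)$ are bounded on their support by
\[
 C_\vp\,|A|\,|A^{-1}(\cdot-z)|\,\big(g+g(\cdot-z)\big)^k.
\]
The product $|A|\,|A^{-1}(\cdot-z)|$ is bounded in $X^2$ because $p\ge4$, and $g^{2m}\in M_{2m}$. So $A^T\psi(\cdot-z)$ is bounded in $Y$, uniformly in $z$. Averaging over $z$, we see that the mollifications $\psi_l$ of $\psi$ give a sequence $A^T\psi_l$ which is bounded in $Y$. It converges to $\vp$ in $L^1$, hence weakly in $W^{m,2}$. If $\p_jJ^j=0$, then $\cL(A^T\psi_l,u)=0$ by (\ref{green}), and Lemma \ref{conv} gives $\cL(\vp,u)=0$.\qed

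{\bf Proof of Theorem \ref{main} (iii).} Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and abbreviate $\|u\|:=\|u\|_{W^{m-1,2}(B_1)}$. The distribution $f:=\Delta^m(\zeta u)-\zeta\Delta^mu$ vanishes on $B_{1/2}$, and $\|f\|_{W^{-m,2}(\T)}\le C\|u\|$. For $\vp\in Y(\T)$ we have $\cL(\zeta\vp,u)=0$, and so
\[
 \cL(\vp,\zeta u)-\langle f,\vp\rangle=T(\zeta\vp,\nabla u)-T(\vp,\nabla(\zeta u)).
\]
In each term (\ref{terms}) on the right, the parts in which $\zeta$ is not differentiated cancel. What remains is bounded by integrals of $|c||D^a\vp||D^ju|$ with $j\le b$, and of $|c||D^ju||D^{a'}\vp|$ with $j=b+1$ and $a'<a$. The latter occur only for $a\ge1$, in which case $b\le m-2$. In both cases (\ref{tri}) applies with $k=m-1-j$, and we get
\begin{equation}\label{comm}
 |\cL(\vp,\zeta u)-\langle f,\vp\rangle|\le C\theta\|\vp\|_Y\|u\|.
\end{equation}

Let $h$ solve $\Delta^mh=f-\fint_\T f$ on $\T$ and have the same mean as $\zeta u$. Since $\Delta^mh$ is constant on $B_{1/2}$, interior estimates give $\|h\|_{C^m(B_{1/4})}\le C\|u\|$. Let $g\in C^\infty(\T,\R^n)$ have mean zero and $\|g\|_{W^{1-m,2}}\le1$. Lemma \ref{solve} below provides $\vp$ with
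\[
 \cL(\vp,\zeta u)=\int g\cdot\zeta u,\qquad\|\vp\|_Y\le C,\qquad\|\vp-\Delta^{-m}g\|_{W^{m,2}}\le C\theta.
\]
As $\langle f,\Delta^{-m}g\rangle=\int g\cdot h$, (\ref{comm}) yields $|\int g\cdot(\zeta u-h)|\le C\theta\|u\|$. By duality,
\begin{equation}\label{appr}
 \|\zeta u-h\|_{W^{m-1,2}(\T)}\le C\theta\|u\|.
\end{equation}

Now let $\Phi(x,r):=\inf_{\xi\in\R^n}\|u(x+r\,\cdot)-\xi\|_{W^{m-1,2}(B_1)}$ for $B_r(x)\subset B_1$. We apply (\ref{appr}) and the bound on $h$ to the maps $u(x+r\,\cdot)-\xi$, which solve $C\theta$-admissible systems. This gives
\[
 \Phi(x,\tau r)\le C(\tau+\theta\tau^{-d/2})\,\Phi(x,r)\qquad(0<\tau\le\tfrac14).
\]
Choose first $\tau$ and then $\theta_0$ so that the factor is at most $\tau^\sigma$. Iteration and Campanato's theorem show $u\in C^{0,\sigma}_{\rm loc}(B_1)$ and $\|u\|_{C^{0,\sigma}(B_{3/4})}\le C\|u\|$. They also show $\Phi(x,r)\le Cr^\sigma\|u\|$ for $x\in B_{1/2}$ and $r\le\frac14$.

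In particular $\zeta u\in Y$, and we may take $\vp=\zeta u$ in (\ref{comm}). With (\ref{T}), this gives
\[
 \|D^m(\zeta u)\|^2_{L^2}\le C\theta\|\zeta u\|_Y^2+C\|\zeta u\|_Y\|u\|.
\]
Since $\|\zeta u\|_Y\le C\|D^m(\zeta u)\|_{L^2}+C\|\zeta u\|_{L^\infty}$, we get $\|D^mu\|_{L^2(B_{1/2})}\le C\|\zeta u\|_{L^\infty}+C\|u\|$. Applied to $u(x+2r\,\cdot)-u(x)$, this is the remaining estimate.\qed

{\bf Proof of Theorem \ref{main} (i).} Mollify the coefficients at scale $1/k$, and let $A_k$ be the smooth matrix field from Lemma \ref{inv}. By Lemma \ref{solve}, $\|A_k\|_{Y(\T)}\le C$ and $\|A_k-I\|_{W^{m,2}(\T)}\le C\theta$. By Lemma \ref{inv}, the $A_k$ satisfy (\ref{Aest}) uniformly. So (\ref{ptw}) shows that $A_k^{-1}$ is bounded in $W^{m,2}(B_1)$.

Along a subsequence, $A_k$ and $A_k^{-1}$ converge weakly in $W^{m,2}$ and almost everywhere, on $\T$ and on $B_1$ respectively. The limit $A$ of $A_k$ is thus invertible almost everywhere on $B_1$, and $A_k^{-1}\to A^{-1}$ in $L^2$. Consequently $A_k^{-1}D^jA_k\to A^{-1}D^jA$ in distributions. All the bounds pass to the limit by lower semicontinuity.

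Let $E^i$ be the left-hand side of (\ref{aux}). By (\ref{T}) we have $\|E^i\|_{W^{1-m,2}(\T)}\le C\theta$, and Lemma \ref{conv} gives $\p_iE^i=0$ on $\T$. If $\bar E^i$ is the mean of $E^i$, then
\[
 B^{ij}:=\Delta^{-1}(\p_jE^i-\p_iE^j)+\frac{x_j\bar E^i-x_i\bar E^j}{d-1}
\]
solves (\ref{aux}) on $B_1$ and obeys the asserted bound.\qed

It remains to prove the three lemmas. Skew-symmetry enters only through the first one.

\begin{lemma}\label{key}
Let $W$ be $\theta$-admissible on $B_1$. Suppose that $\vp\in C^\infty(\overline{B_1},\R^n)$ solves $\p_iE^i(\vp)=g\in W^{1-m,2}(B_1)$. Put
\[
 e:=\|\nabla\vp\|_{W^{m-1,2}(B_1)},\qquad y:=\|\vp\|_{Y(B_1)},\qquad\mu:=\Big|\fint_{B_1}\vp\Big|.
\]
Then
\[
 \big\||\vp|^2-\mu^2\big\|_{X^1(B_{1/2})}\le C\big(e+\theta y+\|g\|_{W^{1-m,2}(B_1)}\big)\,y.
\]
\end{lemma}

{\bf Proof.} By approximation, it suffices to estimate $\int(|\vp|^2-\mu^2)\nu$ for signed test densities $\nu\in C_c^\infty(B_{1/2})$. Let $\Gamma$ be the fundamental solution of $\Delta^m$. Take $\zeta\in C_c^\infty(B_{3/4})$ with $\zeta=1$ on $B_{5/8}$, and set $U:=\zeta\,(\Gamma*\nu)$. On the support of $\nabla\zeta$, the function $\Gamma*\nu$ and its derivatives up to order $2m$ are bounded by $C\|\nu\|_{L^1}$. Also $\|\nu\|_{L^1}\le\min\{1,CI_s\nu\}$ on $B_1$ for $0<s<2m$. Hence
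\[
 |\Delta^mU-\nu|\le C,\qquad|D^lU|\le CI_{2m-l}\nu\quad(1\le l\le m).
\]
By (\ref{adams}), $\|D^lU\|_{M_{l,\infty}}\le C$. So (\ref{fp}) gives
\begin{equation}\label{U}
 \|w\,D^lU\|_{L^2}\le C\|w\|_{W^{l,2}(B_1)}\qquad(1\le l\le m-1).
\end{equation}

{\em Step 1: An identity.} Let $\omega_i:=\vp\,\p_iU$. By Poincar\'e's inequality,
\[
 \int(|\vp|^2-\mu^2)\nu=-\int\p_i\Delta^{m-1}|\vp|^2\,\p_iU+O(ey).
\]
Now $\p_i\Delta^{m-1}|\vp|^2$ equals $2\vp\cdot\p_i\Delta^{m-1}\vp$ plus products $D^a\vp\,D^b\vp$ with $a\ge m$, $b\ge1$ and $a+b=2m-1$. After $a-m$ integrations by parts, these products contribute integrals of $D^m\vp\,D^j\vp\,D^lU$ with $j,l\ge1$ and $j+l=m$. They are $O(e^2)$ by (\ref{U}). Thus
\begin{equation}\label{id}
 \int(|\vp|^2-\mu^2)\nu=2T(\vp,\omega)-2\int E^i(\vp)\cdot\omega_i+O(ey).
\end{equation}

{\em Step 2: We show $|T(\vp,\omega)|\le C\theta y^2$.} In a term (\ref{terms}), write $\p^\gamma\omega_i=\vp\,\p^\gamma\p_iU+w$. Here $w$ is a sum of products $D^j\vp\,D^lU$ with $j,l\ge1$ and $j+l=b+1$. By (\ref{U}), $\|w\|_{W^{m-1-b,2}}\le Ce$, so (\ref{tri}) takes care of $w$. We are left with
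\begin{equation}\label{left}
 \int(\p^\beta\vp\cdot c\,\vp)\,\p^\gamma\p_iU.
\end{equation}
For type (II) with $a=0$, the integrand vanishes by skew-symmetry. For type (II) with $a\ge1$, we have $b+1\le m-a$. Then (\ref{Y}) and (\ref{U}) bound (\ref{left}) by
\[
 \|c\vp\|_{L^2}\|D^a\vp\,D^{b+1}U\|_{L^2}\le C\theta y^2.
\]

For the other types we claim that $h:=|c||D^{b+1}U|$ satisfies $\|h\|_{M_{2m-a}}\le C\theta$. For type (I) this is (\ref{prod}). For type (III), put $s:=2m-1-a-b$ and $\lambda:=a/(2m-s)$. By (\ref{hed}),
\[
 h\le C|c|\,I_{s+a}\nu\le C(|c|\,I_s\nu)^{1-\lambda}|c|^\lambda.
\]
The claim follows from $c\in\cK_s$ and $2m(1-\lambda)+s\lambda=2m-a$. Splitting $h=h^{\frac m{2m-a}}h^{\frac{m-a}{2m-a}}$ and using (\ref{Y}) twice, we obtain $\int h|\vp||D^a\vp|\le C\theta y^2$, as required.

{\em Step 3: The div-curl term.} Let $\omega_{ij}:=\p_j\omega_i-\p_i\omega_j=\p_j\vp\,\p_iU-\p_i\vp\,\p_jU$. We have
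\begin{equation}\label{curl}
 \|\omega_i\|_{W^{m-2,2}(\R^d)}+\|\omega_{ij}\|_{W^{m-2,2}(\R^d)}\le Cy.
\end{equation}
For $m\ge2$, this follows from (\ref{U}). For $m=1$, the bound on $\|\nabla U\|_{M_{1,\infty}}$ and Poincar\'e's inequality bound $U$ in $BMO(\R^d)$. As $U$ is supported in $B_{3/4}$, they also bound it in each $L^q$ with $q<\infty$. Extend $\vp$ to $W^{1,2}(\R^d)$. For a scalar test function $\psi$,
\[
 \int\omega_i\psi=-\int U\,\p_i(\vp\psi),\qquad\int\omega_{ij}\psi=-\int U\,(\p_j\vp\,\p_i\psi-\p_i\vp\,\p_j\psi).
\]
The first integral is at most $Cy\|\psi\|_{W^{1,2}}$ by Sobolev's inequality. So is the second by Hardy-$BMO$ duality, since the Jacobian has Hardy norm at most $C\|\nabla\vp\|_{L^2}\|\nabla\psi\|_{L^2}$ by \cite[Theorem II.1]{CLMS}. This proves (\ref{curl}).

We have $\omega_i=\p_i\tilde v+\tilde\rho_i$ with
\[
 \tilde v:=-(1-\Delta)^{-1}\p_j\omega_j,\qquad\tilde\rho_i:=(1-\Delta)^{-1}(\omega_i-\p_j\omega_{ij}).
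\]
Choose $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$, and put $v:=\chi\tilde v$ and $\rho_i:=\chi\tilde\rho_i-\tilde v\,\p_i\chi$. Then still $\omega_i=\p_iv+\rho_i$. By (\ref{curl}), both $v$ and $\rho$ have $W^{m-1,2}$ norm at most $Cy$. The equation and (\ref{T}) give
\[
 \Big|\int E^i(\vp)\cdot\omega_i\Big|\le|\langle g,v\rangle|+\Big|\int E^i(\vp)\cdot\rho_i\Big|\le C\big(\|g\|_{W^{1-m,2}}+e+\theta y\big)y.
\]
Inserting this and Step 2 into (\ref{id}) proves the lemma.\qed

\begin{lemma}\label{solve}
Let $W$ be $\theta$-admissible with $\theta$ small, extended to $\T$, and possibly mollified. Let $\xi\in\R^n$, let $g\in C^\infty(\T,\R^n)$ have mean zero, and put $\Lambda:=|\xi|+\|g\|_{W^{1-m,2}(\T)}$. Then there is $\vp\in Y(\T)$ with mean $\xi$ such that $\cL(\vp,v)=\int g\cdot v$ for all $v\in W^{m,2}(\T,\R^n)$, and
\[
 \|\vp\|_{Y(\T)}\le C\Lambda,\qquad\|\vp-\xi-\Delta^{-m}g\|_{W^{m,2}(\T)}\le C\theta\Lambda.
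\]
Here $\Delta^{-m}g$ is normalized to have mean zero. For mollified coefficients, $\vp$ is smooth and depends linearly on $(\xi,g)$.
\end{lemma}

{\bf Proof.} Let the coefficients be mollified, let $\vp$ be a smooth solution, and put $y:=\|\vp\|_{Y(\T)}$. Testing with $v:=\vp-\xi-\Delta^{-m}g$ gives $\|D^mv\|_{L^2}^2=|T(\vp,\nabla v)|$. By (\ref{T}), $\|v\|_{W^{m,2}}\le C\theta y$, and hence $\|\vp\|_{W^{m,2}}\le C(\Lambda+\theta y)$. Cover $\T$ by finitely many balls of radius $\frac12$ and apply Lemma \ref{key}. This yields $y^2\le C(\Lambda+\theta y)y$. For small $\theta$, both asserted estimates follow.

Consider the map $\vp\mapsto(\p_iE^i(\vp),\fint_\T\vp)$ from $W^{2m,2}(\T)$ to $\{g\in L^2:\int g=0\}\times\R^n$. It is a compact perturbation of the isomorphism $\vp\mapsto(\Delta^m\vp,\fint_\T\vp)$. Solutions with smooth data are smooth, so the estimates show that the map is injective. It is therefore bijective. For the original coefficients, we pass to a weak limit using Lemma \ref{conv}.\qed

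\begin{lemma}\label{inv}
For mollified coefficients, let $A\in C^\infty(\T,\R^{n\times n})$ be such that $A^T\xi$ is the solution from Lemma \ref{solve} with data $(\xi,0)$, for every $\xi\in\R^n$. If $\theta$ is small, depending only on $d,m,n,p$, then $A$ is everywhere invertible and satisfies (\ref{Aest}) on $B_1$, with $C$ independent of the mollification.
\end{lemma}

{\bf Proof.} {\em Step 1: Small relative oscillation at every scale.} Let $\vp:=A^T\xi$ with $\xi\ne0$, and fix $x$. Denote by $e(r)$, $y(r)$, $\mu(r)$ the quantities of Lemma \ref{key} for $\vp(x+r\,\cdot)$. We claim that
\begin{equation}\label{cone}
 e(r)\le C\theta\mu(r),\qquad y(r)\le C\mu(r)\qquad(0<r\le1).
\end{equation}

Let $h$ be the solution of $\Delta^mh=0$ on $B_1$ with $v:=\vp(x+r\,\cdot)-h\in W^{m,2}_0$. Testing with $v$ and using (\ref{T}) gives $\|v\|_{W^{m,2}}\le C\theta y(r)$. Moreover, $\|\nabla h\|_{C^{m-1}(B_{1/2})}\le C\|\nabla h\|_{L^2(B_1)}$. So we can fix $\tau\le\frac14$ and $C_1$, depending only on $d,m,n$, such that
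\begin{align}
 e(\tau r)&\le\tfrac18e(r)+C_1\theta y(r),\label{s1}\\
 |\mu(\tau r)-\mu(r)|&\le C_1e(r),\label{s2}\\
 y(\tau r)&\le\mu(r)+C_1\big(e(r)+\theta y(r)\big)^{1/2}y(r)^{1/2}.\label{s3}
\end{align}
Here (\ref{s2}) is Poincar\'e's inequality. For (\ref{s3}) we used Lemma \ref{key}, together with $\|1\|_{X^1(B_1)}\le1$ and $\|f(\tau\,\cdot)\|_{X^1(B_1)}=\tau^{2m-d}\|f\|_{X^1(B_\tau)}$.

By Lemma \ref{solve}, the inequalities $e\le\Lambda_1\theta\mu$ and $y\le\Lambda_2\mu$ hold at $r=1$ with suitable constants, and $\mu(1)\ge|\xi|/2$. We may assume $\Lambda_2\ge4$ and $\Lambda_1\ge4C_1\Lambda_2$. If the two inequalities hold at $r$ and $\theta$ is small, then (\ref{s1})--(\ref{s3}) give
\[
 \mu(\tau r)\ge\tfrac12\mu(r),\qquad e(\tau r)\le\tfrac12\Lambda_1\theta\mu(r),\qquad y(\tau r)\le2\mu(r).
\]
So they hold at $\tau r$. This proves (\ref{cone}) for $r=\tau^k$. The intermediate radii follow by comparison with the next larger $\tau^k$.

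We have also shown $\mu(\tau^k)\ge2^{-k}\mu(1)$. Since $\vp$ is smooth, $\vp(x)=0$ would imply $\mu(\tau^k)=O(4^{-k})$. Hence $A^T(x)\xi\ne0$, and $A$ is invertible.

\smallskip
{\em Step 2: Stopping cubes.} We consider dyadic cubes $Q$ of side $\ell(Q)\le\ell_0$, where $\ell_0$ is the largest dyadic number with $2\sqrt d\,\ell_0\le1$. Let $Q^*$ be the concentric ball of radius $2\sqrt d\,\ell(Q)$. Put
\[
 S:=AA^T,\qquad S_Q:=\fint_QS,\qquad f_Q:=\big|S_Q^{-1/2}SS_Q^{-1/2}-I\big|,
\]
using the operator norm. Note that $|\vp|^2=\xi\cdot S\xi$. With $\mu:=|\fint_{Q^*}\vp|$, Lemma \ref{key} and (\ref{cone}) give
\[
 \|\xi\cdot S\xi-\mu^2\|_{X^1(Q)}\le C\theta\mu^2\ell(Q)^{d-2m}.
\]
Testing with a multiple of $\ell(Q)^{-2m}1_Q$ shows $|\xi\cdot S_Q\xi-\mu^2|\le C\theta\mu^2$. So we may replace $\mu^2$ by $\xi\cdot S_Q\xi$, both here and in (\ref{cone}). We take $\xi=S_Q^{-1/2}\xi'$, where $\xi'$ runs through the standard basis vectors and their pairwise sums, and obtain
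\begin{equation}\label{Q}
 \|f_Q\|_{X^1(Q)}\le C\theta\,\ell(Q)^{d-2m},\qquad\sum_{j=1}^m\ell(Q)^{2j}\fint_{Q^*}|S_Q^{-1/2}D^jA|^2\le C\theta^2.
\end{equation}
If $\ell(Q)=\ell_0$, then $|S_Q-I|\le C\theta$ by Lemma \ref{solve}. This already proves $\|AA^T-I\|_{X^1(B_1)}\le C\theta$.

Fix $Q$, and choose a generation of dyadic subcubes on each of which $f_Q$ oscillates by at most $\frac14$. Among the subcubes of this or a coarser generation, let $Q_1,\dots,Q_L$ be the maximal ones on which the mean of $f_Q$ exceeds $2^{-d-1}$. By (\ref{Q}), $Q$ is not among them. If a dyadic cube $R\subset Q$ is not strictly contained in any $Q_l$, then $\fint_Rf_Q\le\frac12$, and therefore
\begin{equation}\label{comp}
 \tfrac12S_Q\le S_R\le2S_Q.
\end{equation}

Next we use Frostman's construction, as in \cite[Theorem 8.8]{Ma}. Start with $\nu=\sum_l\ell(Q_l)^{-2m}1_{Q_l}$. Run through the dyadic cubes $R\subset Q$ that contain some $Q_l$, from small to large. Whenever $\int_R\nu>\ell(R)^{d-2m}$, multiply $\nu$ on $R$ by the constant that produces equality. The final $\nu$ is constant on each $Q_l$. It satisfies $\int_R\nu\le\ell(R)^{d-2m}$ for all dyadic $R$, whence $\|\nu\|_{M_{2m}}\le C$. Every $Q_l$ lies in a cube $R\subset Q$ for which equality holds. Let $\cC(Q)$ be the family of the maximal such cubes. Then
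\begin{equation}\label{pack}
 \sum_{R\in\cC(Q)}\ell(R)^{d-2m}=\int\nu\le2^{d+1}\int f_Q\,\nu\le C_2\theta\,\ell(Q)^{d-2m}.
\end{equation}
Let $H_Q:=Q\setminus\bigcup\cC(Q)$. Inequality (\ref{comp}) holds for all $R\in\cC(Q)$, and for all dyadic $R\subset Q$ which meet $H_Q$. By continuity, also $\frac12S_Q\le S\le2S_Q$ on $H_Q$.

\smallskip
{\em Step 3: Summation.} Put $\cC_0:=\{Q\}$ and $\cC_{k+1}:=\bigcup_{R\in\cC_k}\cC(R)$. By (\ref{pack}),
\begin{equation}\label{gen}
 \sum_{R\in\cC_k}\ell(R)^{d-2m}\le(C_2\theta)^k\ell(Q)^{d-2m}.
\end{equation}
In particular, the sets $H_R$ with $R\in\bigcup_k\cC_k$ cover $Q$ up to a null set. If $\ell(Q)=\ell_0$ and $R\in\cC_k$, then (\ref{comp}) gives $|A|+|A^{-1}|\le C2^{k/2}$ on $H_R$. For every test density $\nu$ we conclude
\[
 \int_Q(|A|+|A^{-1}|)^p|\nu|\le C\sum_{k\ge0}(2^{p/2}C_2\theta)^k\le C.
\]
This proves the bounds in $X^p$.

Finally, let $Q$ be arbitrary, $R\in\cC_k$ and $x\in H_R$. Put $\tilde A:=S_R^{-1/2}A$, and let $\mathcal M$ be the Hardy-Littlewood maximal function of $1_{R^*}|D^m\tilde A|$. For $r\le\ell(R)$, apply (\ref{Q}) and (\ref{comp}) to the dyadic cube $R'\ni x$ with $r\le\ell(R')<2r$. This gives $r^l\fint_{B_r(x)}|D^l\tilde A|\le C\theta$ for $1\le l\le m$. For $1\le j<m$, Taylor's formula averaged over $B_r(x)$ yields
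\begin{align*}
 |D^j\tilde A(x)|&\le C\sum_{l=j}^{m-1}r^{l-j}\fint_{B_r(x)}|D^l\tilde A|+C\int_{B_r(x)}\frac{|D^m\tilde A(z)|}{|x-z|^{d-m+j}}\,dz\\
 &\le C\theta r^{-j}+Cr^{m-j}\mathcal M(x).
\end{align*}
The last bound is trivially true for $j=m$. Choose $r$ so that $r^{-m}=\max\{\ell(R)^{-m},\mathcal M(x)/\theta\}$. Since $|\tilde A(x)^{-1}|\le\sqrt2$ and $A^{-1}D^jA=\tilde A^{-1}D^j\tilde A$, we get
\[
 \big(\theta^{-1}|A^{-1}D^jA|\big)^{2m/j}\le C\big(\ell(R)^{-2m}+\theta^{-2}\mathcal M^2\big)\qquad\mbox{on }H_R.
\]
By the maximal theorem and (\ref{Q}), the integral of the right-hand side over $H_R$ is at most $C\ell(R)^{d-2m}$. Summing with (\ref{gen}), the integral of the left-hand side over $Q$ is at most $C\ell(Q)^{d-2m}$. As $Q$ was arbitrary, $\|A^{-1}D^jA\|_{M_j(B_1)}\le C\theta$. This completes the proof of the lemma and of Theorem \ref{main}.\qed

\section{Regularity}

Theorem \ref{main} (iii) gives an $\varepsilon$-regularity theorem for polyharmonic maps in every dimension.

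\begin{theorem}\label{poly}
Let $d\ge2m$, $\sigma\in(0,1)$, and let $N\subset\R^n$ be a smooth closed submanifold. There is $\varepsilon>0$ such that every weakly extrinsically or intrinsically polyharmonic map $u\in W^{m,2}(B_1,N)$ with
\[
 \sup_{x,\,r}\;r^{2m-d}\int_{B_r(x)\cap B_1}\sum_{j=1}^m|D^ju|^2\le\varepsilon^2
\]
belongs to $C^{0,\sigma}_{\rm loc}(B_1)$.
\end{theorem}

{\bf Proof.} Up to a constant, the hypothesis is (\ref{small}). By Section \ref{maps}, $u$ is a weak solution of a $C\varepsilon$-admissible system, so Theorem \ref{main} (iii) applies.\qed

By Gastel and Scheven \cite{GS}, H\"older continuous weakly polyharmonic maps are smooth. Theorem \ref{poly} is known for $d=2m$ \cite{GS} and for $m\le2$, see \cite{RS,St} and the references there. For general $m$ and $d$, the closest result we know is that of Angelsberg and Pumberger \cite{AP}, which assumes $u\in W^{m,q}$ for some $q>2$. We make no claim about the size of the singular set, since we have no monotonicity formula for $m\ge3$.

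In dimension $2m$, solutions of (\ref{lg}) are H\"older continuous with every exponent below $1$ \cite{GXZ1}, and $A$ and $A^{-1}$ are bounded. We finish by showing that both statements fail for $d>2m$, however small $\theta$ is.

\begin{proposition}\label{sharp}
Let $d>2m$. There is $p_0=p_0(d,m)<\infty$ such that the following holds for every $\theta>0$.

(i) For $n=d$, some $\theta$-admissible system (\ref{pure}) has a weak solution which, for some $\sigma<1$, is not in $C^{0,\sigma}$ near $0$.

(ii) For $n=d+1$, there is a $\theta$-admissible system (\ref{pure}) for which (\ref{aux}) has no solution with $A\in W^{m,2}\cap BMO$ and $A^{-1}\in L^{p_0}$ on any ball around $0$.
\end{proposition}

In particular, the Morrey bound for $A^{-1}\nabla A$ in (\ref{Aest}) cannot be replaced by $\nabla A\in M_1$ once $p\ge p_0$.

\medskip
{\bf Proof.} Write $x=r\vartheta$ with $r=|x|$, and let $\mathbf e_i$ be the standard basis of $\R^d$. There are polynomials $P_0$, $P_1$ with $P_0(0)=P_1(1)=0$ and
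\[
 \Delta^mr^s=P_0(s)r^{s-2m},\qquad\Delta^m(r^s\vartheta)=P_1(s)r^{s-2m}\vartheta.
\]
All identities below are homogeneous of degree greater than $-d$, so they hold across the origin.

(i) For $0<s<1$, the map $u=r^s\vartheta\in W^{m,2}(B_1)$ solves (\ref{pure}) with
\[
 \Omega^i=\frac{P_1(s)}{d-1}\,r^{-2m}(x\otimes\mathbf e_i-\mathbf e_i\otimes x).
\]
By Section \ref{further}, this is $\theta$-admissible for $s$ close to $1$.

(ii) For small $t>0$, put $s:=-t^2$ and define the $\R\times\R^d$-valued functions
\[
 \vp_*:=r^s(1,t\vartheta),\qquad Z^i:=r^{s+1-2m}\big[\kappa_0\,\vartheta_i(-t,\vartheta)+\kappa_1(0,\mathbf e_i-\vartheta_i\vartheta)\big].
\]
Then $Z^i\cdot\vp_*=0$, and
\[
 \p_iZ^i=r^{s-2m}\big[\kappa_0(s+d-2m)(-t,\vartheta)-\kappa_1(d-1)(0,\vartheta)\big].
\]
So $\Delta^m\vp_*+\p_iZ^i=0$ if we choose
\[
 \kappa_0:=\frac{P_0(s)}{t(s+d-2m)},\qquad\kappa_1:=\frac{tP_1(s)+P_0(s)/t}{d-1}.
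\]
Both numbers are $O(t)$. Let $\Omega^i:=(\vp_*\otimes Z^i-Z^i\otimes\vp_*)/|\vp_*|^2$. This is skew-symmetric and homogeneous of degree $1-2m$, with $|\Omega|\le Ctr^{1-2m}$. Since $(\Omega^i)^T\vp_*=Z^i$, the function $\vp_*\in W^{m,2}(B_1)$ solves $\p_iE^i(\vp_*)=0$.

Suppose that $A$ exists as in the statement. By homogeneity, we may assume that it is defined on $B_1$. Each $\vp=\lambda\vp_*+A^T\xi$ with $(\lambda,\xi)\in\R\times\R^n$ solves $\p_iE^i(\vp)=0$. Since $2m<d$, Hardy's inequality gives $|\int\vp\cdot\Omega^i\p_iv|\le Ct\|\vp\|_{W^{m,2}}\|v\|_{W^{m,2}}$. We use this in place of (\ref{T}) in the derivation of (\ref{s1}) at $x=0$. For $e_k:=e(\tau^k)$ and $\mu_k:=\mu(\tau^k)$, we find
\[
 e_{k+1}\le\tfrac18e_k+Ct(e_k+\mu_k),\qquad|\mu_{k+1}-\mu_k|\le Ce_k.
\]

Given $l$, the equation $\mu_l=0$ imposes $n$ linear conditions, so it holds for some unit vector $(\lambda,\xi)$. For this vector put $K:=\max_{k\le l}2^ke_k$. Then $\mu_k\le CK2^{-k}$ for $k\le l$. Hence $2^{k+1}e_{k+1}\le(\frac14+Ct)K\le K/2$ for $k<l$, and so $K=e_0$, which is bounded independently of $l$. Letting $l\to\infty$ along a subsequence, we obtain a unit vector $(\lambda,\xi)$ for which
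\[
 \fint_{B_{\tau^k}}|\lambda\vp_*+A^T\xi|^2=O(4^{-k}).
\]
On $B_{\tau^k}$ we have $|\vp_*|\ge\tau^{-kt^2}$, while $A\in BMO$ implies $\fint_{B_{\tau^k}}|A|^2=O(k^2)$. Thus $\lambda=0$. But then, for $p_0\ge2$,
\[
 1=|\xi|\le\fint_{B_{\tau^k}}|A^{-1}|\,|A^T\xi|=O(\tau^{-kd/p_0}2^{-k}).
\]
This is a contradiction once $p_0$ is so large that $\tau^{-d/p_0}<2$.\qed

\begin{thebibliography}{CLMS}
\bibitem[Ad1]{Ad1} D.~R. Adams, A note on Riesz potentials. Duke Math. J. 42 (1975), 765--778.
\bibitem[Ad2]{Ad2} D.~R. Adams, A note on Choquet integrals with respect to Hausdorff capacity. Lecture Notes in Math. 1302, Springer, 1988, 115--124.
\bibitem[AP]{AP} G. Angelsberg, D. Pumberger, A regularity result for polyharmonic maps with higher integrability. Ann. Global Anal. Geom. 35 (2009), 63--81.
\bibitem[Ba]{Ba} C. Bayer, Regularity and Rivi\`ere's $GL(m)$-gauge construction for elliptic systems with antisymmetric potentials in arbitrary dimensions. arXiv:2609.00826.
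\bibitem[CS]{CS} Y.-W. Chen, D. Spector, On functions of bounded $\beta$-dimensional mean oscillation. Adv. Calc. Var. 17 (2024).
\bibitem[CLMS]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces. J. Math. Pures Appl. 72 (1993), 247--286.
\bibitem[Fe]{Fe} C. Fefferman, The uncertainty principle. Bull. Amer. Math. Soc. 9 (1983), 129--206.
\bibitem[GS]{GS} A. Gastel, C. Scheven, Regularity of polyharmonic maps in the critical dimension. Comm. Anal. Geom. 17 (2009), 185--226.
\bibitem[GWX]{GWX} C.-Y. Guo, C. Wang, C.-L. Xiang, $L^p$-regularity for fourth order elliptic systems with antisymmetric potentials in higher dimensions. Calc. Var. 62 (2023); arXiv:2111.07227.
\bibitem[GX1]{GX1} C.-Y. Guo, C.-L. Xiang, Regularity of weak solutions to higher order elliptic systems in critical dimensions. Trans. Amer. Math. Soc. 374 (2021), 3579--3602.
\bibitem[GX2]{GX2} C.-Y. Guo, C.-L. Xiang, Conservation law of harmonic mappings in supercritical dimensions. C. R. Math. Acad. Sci. Paris 362 (2024).
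\bibitem[GXZ1]{GXZ1} C.-Y. Guo, C.-L. Xiang, G.-F. Zheng, $L^p$ regularity theory for even order elliptic systems with antisymmetric first order potentials. J. Math. Pures Appl. 165 (2022), 286--324.
\bibitem[GXZ2]{GXZ2} C.-Y. Guo, C.-L. Xiang, G.-F. Zheng, Refined conservation law for an even order elliptic system with antisymmetric potential. Preprint, 2022.
\bibitem[He]{He} L.~I. Hedberg, On certain convolution inequalities. Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem[HL]{HL} J. H\"orter, T. Lamm, Conservation laws for even order elliptic systems in the critical dimension -- a new approach. Calc. Var. 60 (2021); arXiv:2005.06220.
\bibitem[Ke]{Ke} L.~G.~A. Keller, $L^\infty$ estimates and integrability by compensation in Besov-Morrey spaces and applications. arXiv:1001.0378.
\bibitem[LR]{LR} T. Lamm, T. Rivi\`ere, Conservation laws for fourth order systems in four dimensions. Comm. Partial Differential Equations 33 (2008), 245--262.
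\bibitem[LG]{LG} F.~L. de Longueville, A. Gastel, Conservation laws for even order systems of polyharmonic map type. Calc. Var. 60 (2021), 138; arXiv:1909.05697.
\bibitem[Ma]{Ma} P. Mattila, Geometry of sets and measures in Euclidean spaces. Cambridge University Press, 1995.
\bibitem[Ri1]{Ri1} T. Rivi\`ere, Conservation laws for conformally invariant variational problems. Invent. Math. 168 (2007), 1--22.
\bibitem[Ri2]{Ri2} T. Rivi\`ere, Sub-criticality of Schr\"odinger systems with antisymmetric potentials. J. Math. Pures Appl. 95 (2011), 260--276.
\bibitem[RS]{RS} T. Rivi\`ere, M. Struwe, Partial regularity for harmonic maps and related problems. Comm. Pure Appl. Math. 61 (2008), 451--463.
\bibitem[SW]{SW} E. Sawyer, R.~L. Wheeden, Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces. Amer. J. Math. 114 (1992), 813--874.
\bibitem[Sh]{Sh} B. Sharp, Higher integrability for solutions to a system of critical elliptic PDE. Methods Appl. Anal. 21 (2014), 221--240.
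\bibitem[St]{St} M. Struwe, Partial regularity for biharmonic maps, revisited. Calc. Var. 33 (2008), 249--262.
\end{thebibliography}

\end{document}
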